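\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{note}{Note}

\newcommand{\PP}{\ensuremath{\mathcal{P}}}
\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\card}[1]{\lvert {#1} \rvert}
\newcommand{\code}[1]{\langle {#1} \rangle}
\newcommand{\order}[1]{\mathcal{O}({#1})}
\DeclareMathOperator{\er}{er}

\title{Approximating Optimal Morse Matchings in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that, for every $\eps > 0$, it is \NP-hard to approximate
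  the minimum number of critical faces of a Morse matching within a
  factor of $n^{1-\eps}$, even for contractible $2$-dimensional
  simplicial complexes with $n$ faces. The exponent is best possible.
  For $2$-complexes embeddable in~$\R^3$ we obtain the same bound for
  the number of critical triangles and for the excess over the sum of
  the Betti numbers.
\end{abstract}

\maketitle

\section{Introduction}

Forman's discrete Morse theory~\cite{For98} replaces a simplicial
complex by a homotopy equivalent CW-complex with fewer cells. The
replacement is governed by an acyclic matching in the Hasse diagram, a
\emph{Morse matching}, and one cell remains for each unmatched, or
\emph{critical}, face. One therefore looks for Morse matchings with few
critical faces. This paper determines how well their minimum number can
be approximated for $2$-dimensional complexes, up to lower order terms
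in the exponent.

Joswig and Pfetsch~\cite{JosP06}, building on E\u{g}ecio\u{g}lu and
Gonzalez~\cite{EgeG96} and on Lewiner, Lopes, and
Tavares~\cite{LewLT03}, proved that finding the optimum is \NP-hard for
connected pure $2$-complexes embeddable in~$\R^3$. They left its
approximability open. Bauer and Rathod~\cite{BauR19} showed that, for
complexes with $n$ faces and of dimension at least three, an
approximation within~$n^{1-\eps}$ is \NP-hard. Their argument amplifies
the hardness of recognizing collapsible complexes, proved by
Tancer~\cite{Tan16}. It does not apply in dimension two, where
collapsibility is decided by a greedy algorithm. For $2$-complexes the
best bounds that we know of are in a second paper of Bauer and
Rathod~\cite{BauR21}: a factor of $\order{n/\log n}$ can be achieved,
while a factor of $2^{\log^{1-\eps} n}$ cannot, unless all problems
in~\NP{} have quasi-polynomial algorithms.

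We show that the truth lies at the upper end of this range. It is
\NP-hard to tell whether a contractible pure $2$-complex has a Morse
matching with at most $n^{\eps}$ critical faces or whether every Morse
matching has at least $n^{1-\eps}$ (Theorem~\ref{thm:main}). Under the
assumption of~\cite{BauR21} even a factor of
$n/2^{(\log n)^{1/2+\eps}}$ is excluded (Corollary~\ref{cor:fine}).
These complexes embed in~$\R^4$. For the class considered by Joswig and
Pfetsch, which requires an embedding in~$\R^3$, we obtain the gap
$n^\eps$ versus $n^{1-\eps}$ for the number of critical triangles, and
also for the number of critical faces in excess of the sum of the Betti
numbers (Theorem~\ref{thm:three}). For the total number of critical
faces in this smaller class we exclude only an approximation scheme.

The lower bound in~\cite{BauR21} is inherited from the problem of
satisfying a monotone circuit with as few true inputs as possible. For
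that problem the known hardness factors are
subpolynomial~\cite{AleBMP01,DinS04}; see Guruswami, Lin, Ren, and
Zheng~\cite{GurLRZ26} for a recent account. Our main step is a new
reduction from satisfiability which produces an almost linear gap for
monotone circuits. It does not use the PCP theorem.

After fixing notation in Section~\ref{sec:morse}, we construct the
circuit in Section~\ref{sec:circuit}. In Section~\ref{sec:networks}
many copies of it are joined to a network with feedback, whose size is
almost linear in the gap. Section~\ref{sec:complexes} turns networks
into $2$-complexes of proportional size. The hardness results and the
remaining questions are collected in Section~\ref{sec:hardness}.

\section{Morse Matchings and Collapses}
\label{sec:morse}

All simplicial complexes are finite, and the empty set does not count as
a face. A complex is \emph{pure} if its maximal faces have equal
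dimension. Embeddings are piecewise linear. Logarithms are to base two,
and $[m] = \{1,\dots,m\}$.

The \emph{Hasse diagram} of a complex~$\Delta$ has an arc from each face
to each of its faces of codimension one. A matching~$M$ in this graph is
a \emph{Morse matching} if no directed cycle arises when the arcs of~$M$
are reversed; this formulation is due to Chari~\cite{Cha00}. We write
$c_j(M)$ for the number of critical $j$-faces, $c(M)$ for the number of
all critical faces, and $c(\Delta)$ for the minimum of $c(M)$. Let
$\beta_j$ be the rational Betti numbers of~$\Delta$, let
$\beta(\Delta)$ be their sum, and let $\chi(\Delta)$ be the Euler
characteristic. Forman~\cite{For98} proved that
$c_j(M) \geq \beta_j$ and $\sum_j (-1)^j c_j(M) = \chi(\Delta)$.

Now let $\Delta$ be $2$-dimensional and let $\K$ be a set of its
triangles. Declare the triangles in~$\K$ to be \emph{erased}, and then
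repeatedly erase a triangle that has an edge all of whose other
triangles are already erased. The outcome does not depend on the order.
We say that $\K$ \emph{erases}~$\Delta$ if no triangle is left.
Equivalently, $\Delta \setminus \K$ collapses to a graph. Let
$\er(\Delta)$ be the least size of such a set. Computing it is the
collapsibility problem of~\cite{EgeG96}. The following relation
underlies the hardness proof in~\cite{JosP06}; we include the short
argument.

\begin{proposition}\label{prop:erase}
  Let $\Delta$ be a connected $2$-complex. The critical triangles of any
  Morse matching erase~$\Delta$, and some Morse matching~$M$ has
  $c_0(M) = 1$ and $c_2(M) = \er(\Delta)$. Consequently,
  \[
  c(\Delta) = 2 \er(\Delta) + 2 - \chi(\Delta).
  \]
\end{proposition}

\begin{proof}
  If a triangle~$\tau$ is matched with an edge~$e$, then every other
  triangle on~$e$ has a directed path to~$\tau$ in the modified Hasse
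  diagram. Hence the matched triangles can be erased in a topological
  order of that diagram. Conversely, let $\K$ erase~$\Delta$. A collapse
  of $\Delta \setminus \K$ matches the remaining triangles with edges
  and leaves a connected graph. Matching along a rooted spanning tree of
  this graph gives a Morse matching with one critical vertex and with
  $\K$ as its set of critical triangles. The formula follows since every
  Morse matching satisfies $c_0 \geq 1$ and $c = 2c_0 + 2c_2 - \chi$.
\end{proof}

\section{Monotone Circuits with a Gap}
\label{sec:circuit}

A \emph{monotone circuit}~$C$ consists of inputs and of binary gates
$\wedge$ and~$\vee$; its size~$\card{C}$ counts both. We identify an
assignment with its set of true inputs, and we denote by $w(C)$ the
least cardinality of an accepted set.

Throughout, $\varphi$ is a $3$-CNF formula in $m \geq 2$ variables with
at least one and at most $m$ clauses. Adding unused variables shows that
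this is no restriction. We fix an integer $\mu$ with
$1 \leq \mu \leq m/2$ and put $Q = \{0,1\}^\mu$ and $q = 2^\mu$.

We need one result on randomness extractors. It is the case of error
$1/4$, min-entropy $2\mu$, and $\alpha = 1/2$ of~\cite[Theorem~1.5]{GurUV09},
with surplus output bits discarded.

\begin{theorem}[Guruswami, Umans, and Vadhan]\label{thm:guv}
  There is a map $E : \{0,1\}^m \times [D] \to Q$ with
  $D \leq m^{\order{1}}$, computable from $m$, $\mu$, and its arguments
  in time $m^{\order{1}}$, with the following property. If
  $Y \subseteq \{0,1\}^m$ has at least $q^2$ elements and $(y,s)$ is
  uniform in $Y \times [D]$, then $E(y,s)$ has total variation distance
  at most $1/4$ from the uniform distribution on~$Q$. The implied
  constants are absolute.
\end{theorem}

We encode a string $y \in \{0,1\}^m$ by the set
$N(y) = \{E(y,s) : s \in [D]\}$. For $W \subseteq Q$ let
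\[
L(W) = \{0\} \cup \{ y \in \{0,1\}^m : N(y) \subseteq W \},
\]
where $0$ is the zero string. For a prime~$p$ let
$h_p(y) = \sum_j y_j 2^{j-1} \bmod p$, and let $\Pi$ be the set of the
first $mq^4$ primes.

\begin{lemma}\label{lem:hash}
  If $\card{W} \leq q/2$, then $h_p$ is injective on $L(W)$ for some
  $p \in \Pi$.
\end{lemma}

\begin{proof}
  Let $Y$ be the set of strings with $N(y) \subseteq W$. On
  $Y \times [D]$ all values of~$E$ lie in~$W$, which has uniform measure
  at most~$1/2$. Theorem~\ref{thm:guv} thus gives $\card{Y} < q^2$, and
  $\card{L(W)} \leq q^2$. Read the strings in $L(W)$ as integers
  below~$2^m$. The product of their pairwise distances is a positive
  integer below $2^{mq^4}$, so some prime in~$\Pi$ does not divide it.
\end{proof}

The circuit will expect its input to contain the encodings of all
prefixes of a satisfying assignment. It reconstructs the prefixes one
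bit at a time and stores each under its hash value. A collision can only
make more wires true, so the intended input is accepted for every hash
function. On the other hand, a single hash function without collisions
forces the circuit to compute correctly.

\begin{proposition}\label{prop:circuit}
  There is an absolute constant~$a \geq 1$ such that from $\varphi$
  and~$\mu$ one can construct, in time $(mq)^{\order{1}}$, a monotone
  circuit~$C$ with input set~$Q$ and $\card{C} \leq (mq)^a$, which
  satisfies $1 \leq w(C) \leq q$ and the following.
  \begin{enumerate}
  \item If $\varphi$ is satisfiable, then $w(C) \leq m^a$.
  \item If $\varphi$ is unsatisfiable, then $w(C) > q/2$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We allow the constants $0$ and $1$ for the moment and remove them at
  the end. The input of the circuit is called~$W$.

  A \emph{register} is a family of $2m$ wires indexed by the pairs
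  $(j,b) \in [m] \times \{0,1\}$. Its values are compared componentwise.
  For $y \in \{0,1\}^m$ let $\code{y}$ be the value in which exactly the
  wires $(j,y_j)$ are true. A register is \emph{empty} if all its wires
  are false. By De Morgan's laws, a Boolean circuit for a function~$g$
  on $\{0,1\}^m$ can be converted into a monotone circuit~$g^+$ of
  proportional size which reads a register and satisfies
  $g^+(\code{y}) = g(y)$. For $\varphi$ we obtain $\varphi^+$ by
  replacing each literal with its wire. Note that $\varphi^+$ is false
  on an empty register.

  For $s \in [D]$ and $z \in Q$ let $g_{s,z}(y)$ be the truth value of
  $E(y,s) = z$. The monotone circuit
  \[
  T(R,W) = \bigwedge_{s \in [D]} \; \bigvee_{z \in Q}
  \bigl( g_{s,z}^+(R) \wedge [z \in W] \bigr)
  \]
  has size $q\, m^{\order{1}}$, and
  \begin{equation}\label{eq:test}
    T(\code{y},W) = 1 \quad \Leftrightarrow \quad N(y) \subseteq W.
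  \end{equation}
  For $i \in [m]$ and $b \in \{0,1\}$ let $\sigma_{i,b}$ be the following
  operation on registers: the new wire $(i,b)$ is the old wire $(i,0)$,
  the new wire $(i,1-b)$ is false, and all other wires are kept. This
  operation is monotone and preserves emptiness. If $y_i = 0$, it
  transforms $\code{y}$ into $\code{y'}$, where $y'$ arises from~$y$ by
  setting the $i$th bit to~$b$. In this case
  $h_p(y') = h_p(y) + b\,2^{i-1}$.

  For each $p \in \Pi$ we define registers $A_p(i,\alpha)$ for
  $0 \leq i \leq m$ and $\alpha \in \Z/p\Z$. Let $A_p(0,0) = \code{0}$,
  and let $A_p(0,\alpha)$ be empty for $\alpha \neq 0$. For $i \geq 1$
  put
  \begin{equation}\label{eq:step}
    \begin{aligned}
      R_b &= \sigma_{i,b}\bigl( A_p(i-1,\, \alpha - b\,2^{i-1}) \bigr)
      \qquad (b = 0,1),\\
      A_p(i,\alpha) &= \bigl( R_0 \wedge T(R_0,W) \bigr) \vee
      \bigl( R_1 \wedge T(R_1,W) \bigr),
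    \end{aligned}
  \end{equation}
  where the second line is applied to each wire. Finally, let
  \[
  C(W) = \Bigl( \bigwedge_{p \in \Pi} \; \bigvee_{\alpha \in \Z/p\Z}
  \varphi^+\bigl(A_p(m,\alpha)\bigr) \Bigr) \vee
  \bigwedge_{z \in Q} [z \in W].
  \]
  The primes in $\Pi$ are bounded by a polynomial in $mq$, and hence so
  are the size of~$C$ and the time to construct it. The circuit
  accepts~$Q$. It rejects~$\varnothing$, since $T(R,\varnothing) = 0$
  makes all registers $A_p(m,\alpha)$ empty. So $C$ is not constant, and
  the constants can be eliminated by propagating them.

  Suppose that $x$ satisfies~$\varphi$. Let
  $x^{(i)} = (x_1,\dots,x_i,0,\dots,0)$ and
  $W = N(x^{(1)}) \cup \dots \cup N(x^{(m)})$, so that
  $\card{W} \leq mD$. We claim that
  \[
  A_p\bigl(i, h_p(x^{(i)})\bigr) \geq \code{x^{(i)}}
  \qquad \text{for all $p$ and $i$.}
  \]
  This holds for $i = 0$. If it holds for $i-1$, then
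  in~\eqref{eq:step} with $\alpha = h_p(x^{(i)})$ and $b = x_i$ we have
  $R_b \geq \code{x^{(i)}}$. Monotonicity and~\eqref{eq:test} give
  $T(R_b,W) = 1$, and the claim follows. For $i = m$ it shows that $C$
  accepts~$W$. This proves~(1).

  Now let $\card{W} \leq q/2$, and choose $p$ by Lemma~\ref{lem:hash}.
  We claim that each register $A_p(i,\alpha)$ is either empty or equal
  to $\code{y}$ for a string $y \in L(W)$ with $h_p(y) = \alpha$ and
  $y_j = 0$ for all $j > i$. Again the case $i = 0$ is clear. By
  induction, each $R_b$ in~\eqref{eq:step} is empty or equal
  to~$\code{y}$ for a string with $h_p(y) = \alpha$, $y_i = b$, and
  $y_j = 0$ for $j > i$. By~\eqref{eq:test}, the term
  $R_b \wedge T(R_b,W)$ is empty unless this string lies in~$L(W)$. If
  both terms were nonempty, then $L(W)$ would contain two strings which
  differ in bit~$i$ and have the same hash value. This is impossible,
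  which proves the claim.

  If $C$ accepts this set~$W$, then $\varphi^+(A_p(m,\alpha)) = 1$ for
  some~$\alpha$, because $W \neq Q$. That register is not empty. It
  therefore equals some~$\code{y}$, and $y$ satisfies~$\varphi$. This
  proves~(2).
\end{proof}

\begin{note}
  Taking the conjunction over a family of hash functions is an idea of
  Marx~\cite{Mar13}. His circuit enumerates the possible sets of hash
  values of a solution, which is exponential in the weight of the
  solution; the recursion~\eqref{eq:step} avoids this. Umans~\cite{Uma99}
  used dispersers to obtain polynomial gaps for circuits which accept a
  monotone family of sets but may contain negations. Hashing modulo
  primes goes back at least to Fredman, Koml\'os, and
  Szemer\'edi~\cite{FreKS84}, and growing a short list of prefixes is
  familiar from Kushilevitz and Mansour~\cite{KusM93}.
\end{note}

\section{Networks and Their Keys}
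\label{sec:networks}

Two obstacles remain. The circuit~$C$ is much larger than its gap.
Moreover, in a simplicial complex any triangle may be made critical,
which corresponds to switching on an arbitrary gate, even the output.
One construction removes both.

A \emph{network} is a finite set~$V$ of \emph{nodes} together with two
sets $B_1(v), B_2(v) \subseteq V$ for each node~$v$, each having one or
two elements. A set $U \subseteq V$ is \emph{closed} if it contains
every~$v$ for which $B_1(v) \subseteq U$ or $B_2(v) \subseteq U$. A
\emph{key} is a set whose only closed superset is~$V$, and $\kappa(V)$
is the least size of a key. The network is \emph{connected} if the graph
joining each $v$ to the members of $B_1(v) \cup B_2(v)$ is connected. A
gate $v = u \wedge u'$ is represented by $B_1(v) = B_2(v) = \{u,u'\}$,
and a gate $v = u \vee u'$ by $B_1(v) = \{u\}$ and $B_2(v) = \{u'\}$.

The lower bound in the next proof adapts the polynomial argument by
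which Balister, Bollob\'as, Lee, and Narayanan~\cite{BalBLN18} found the
smallest percolating sets in line percolation.

\begin{proposition}\label{prop:network}
  Let $C$ be a monotone circuit with input set~$Q$ and
  $1 \leq w(C) \leq q$, and let $t \geq 2$. In time polynomial in
  $t q^t \card{C}$ one can construct a connected network~$V$ with
  \[
  q^t \leq \card{V} \leq t\, q^t \card{C}
  \qquad \text{and} \qquad
  \kappa(V) = w(C)^t.
  \]
\end{proposition}

\begin{proof}
  The elements of $Q^t$ are nodes, called \emph{points}. For a
  point~$z$, an index $i \in [t]$, and $r \in Q$ let $z[i,r]$ be the
  point obtained by changing the $i$th coordinate of~$z$ to~$r$. For
  each $z$ and~$i$ we add a new copy $C_{z,i}$ of the gates of~$C$, in
  which input~$r$ is the point $z[i,r]$. The outputs of
  $C_{z,1}, \dots, C_{z,t}$ are combined by $t-1$ gates~$\vee$, the last
  of which is the node~$z$ itself. We say that $z$ \emph{owns} all these
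  gates, including itself. Every node has exactly one owner, and the
  bounds on $\card{V}$ are immediate.

  Following wires backwards joins every node to a point. If $r$ is an
  input that can be reached backwards from the output of~$C$, then every
  point~$z$ is joined to all $z[i,r]$, and hence to $(r,\dots,r)$. So
  the network is connected.

  Let $w = w(C)$, and let $W$ be an accepted set of size~$w$. A closed
  set containing $z[i,r]$ for all $r \in W$ contains the output
  of~$C_{z,i}$, and thus~$z$. By induction on~$i$, a closed superset
  of~$W^t$ contains $Q^i \times W^{t-i}$. It therefore contains all
  points, and then all gates. Hence $\kappa(V) \leq w^t$.

  Conversely, let $S \subseteq V$ have fewer than $w^t$ elements.
  Identify $Q$ with a set of $q$ real numbers. The real polynomials in
  $t$ variables of degree less than~$w$ in each variable form a space of
  dimension~$w^t$. Hence a nonzero such polynomial~$f$ vanishes at the
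  owners of all nodes in~$S$. Let $Z$ be the set of zeros of~$f$
  in~$Q^t$. Since $w \leq q$, we have $Z \neq Q^t$. If $z \notin Z$,
  then $r \mapsto f(z[i,r])$ is a nonzero polynomial of degree less
  than~$w$. So fewer than $w$ inputs of $C_{z,i}$ lie in~$Z$, and
  $C_{z,i}$ rejects when exactly these inputs are true.

  Let $U$ consist of all nodes owned by points in~$Z$, together with
  those gates owned by a point $z \notin Z$ which evaluate to true when
  the true inputs are the points in~$Z$. We have just seen that the gate
  $z$ itself is not among them. Thus $U \cap Q^t = Z$, and $U$ is
  closed. Since $S \subseteq U \neq V$, the set~$S$ is not a key.
\end{proof}

\section{From Networks to Simplicial Complexes}
\label{sec:complexes}

That collapses can simulate such networks is known; see Burton, Lewiner,
Paix\~ao, and Spreer~\cite{BurLPS16} and Bauer and Rathod~\cite{BauR21}.
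Our gadgets are close to the modified dunce hats
of~\cite{BauR19,BauR21}, and filling cycles to make the complex
contractible appears in~\cite{Tan16,BauR21}. We need a version of linear
size with control over embeddings, so we give all details.

\begin{proposition}\label{prop:complex}
  From a connected network~$V$ one can construct in polynomial time two
  connected pure $2$-complexes $\Sigma \subset \Delta$, each with at
  least $\card{V}$ and at most $\order{\card{V}}$ faces, such that
  \begin{enumerate}
  \item $\er(\Sigma) = \er(\Delta) = \kappa(V)$;
  \item $\Sigma$ is homotopy equivalent to a graph, and $\Delta$ is
    contractible;
  \item $\Sigma$ embeds in~$\R^3$, and $\Delta$ embeds in~$\R^4$.
  \end{enumerate}
\end{proposition}

The proof takes up the rest of this section.

\subsection{The Construction}

For each node~$v$ take three vertices $v^0, v^1, v^2$ and the three
edges
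\[
e_1(v) = v^0v^1, \qquad e_2(v) = v^0v^2, \qquad e_3(v) = v^1v^2,
\]
which we call \emph{ports}. Put $B_3(v) = \{v\}$ and
$I(u) = \{(v,i) : u \in B_i(v)\}$. Then
$\sum_u \card{I(u)} \leq 5\card{V}$.

For each node~$u$ choose a triangulated disk~$D_u$ with
$\order{\card{I(u)}}$ triangles whose boundary is a $3$-cycle, and in it
one interior edge, called a \emph{slit}, for each $(v,i) \in I(u)$. We
require the boundary and the slits to have pairwise distance at least
three in the graph of~$D_u$. For instance, take a triangulated grid of
constant width, space the slits along its middle row, and surround it by
a triangulated annulus whose outer boundary is a $3$-cycle.

Glue the boundary of $D_u$ to the cycle $u^0u^1u^2$, and glue the slit
$(v,i)$ to the port $e_i(v)$. The result is~$\Sigma$. It is a simplicial
complex: by the distance condition, every face of~$D_u$ that is not
contained in the boundary or in a slit has an unglued vertex, and the
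gluing is injective on the closed star of each such vertex. The port
$e_i(v)$ lies in one triangle at the boundary of~$D_v$ and in two
further triangles of~$D_u$ for each $u \in B_i(v)$. Every other edge
of~$\Sigma$ lies in exactly two triangles, which belong to the same
disk.

Call a vertex of $D_u$ a \emph{tip} if it is glued to some~$v^0$. The
neighbors of a tip are not tips, and they form a path or a cycle. So the
graph of~$D_u$ stays connected when the tips are deleted. Choose a
spanning tree~$R_u$ of the remaining graph which contains the boundary
edge $u^1u^2$ and the slit $(u,3)$. Let $R_u^+$ arise from~$R_u$ by
adding the other two boundary edges and the other slits. These slits are
pendant edges of~$R_u^+$, so the boundary of~$D_u$ is the only cycle of
the connected graph~$R_u^+$. It follows that
\begin{equation}\label{eq:cell}
  D_u \setminus R_u^+ \text{ is an open disk.}
\end{equation}

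Let $G \subset \Sigma$ be the union of the images of the trees~$R_u$,
and let $\Delta$ be the union of $\Sigma$ with a cone over~$G$ whose
apex is a new vertex. Observe that $G$ contains none of the ports
$e_1(v)$ and $e_2(v)$, and that it has no isolated vertices. Both
complexes are pure, connected, and of the required size.

\subsection{Erasing the Complexes}

The following argument applies to $\Sigma$ and to~$\Delta$ alike.

Let $S$ be a key, and let $\K$ contain one triangle of~$D_u$ for each
$u \in S$. An edge of $D_u$ outside~$R_u^+$ lies in exactly two
triangles of~$\Delta$. By~\eqref{eq:cell}, once one triangle of a disk
is erased, the whole disk is. Let $U \supseteq S$ be the set of nodes
whose disks are eventually erased. If $B_i(v) \subseteq U$ for some
$i \in \{1,2\}$, then all triangles on $e_i(v)$ other than the one at
the boundary of~$D_v$ are erased, and so $v \in U$. Thus $U$ is closed,
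and $U = V$. After that, each triangle of the cone is the last one on
its edge of~$G$. Hence $\K$ erases the complex.

Conversely, let $\K$ erase the complex, and let $S$ be the set of nodes
whose disks contain a triangle of~$\K$. Suppose that $U \neq V$ is a
closed superset of~$S$. Among the triangles of the disks $D_v$ with
$v \notin U$, let $\tau$ be the first to be erased, and let $D_v$ be its
disk. Since $\tau \notin \K$, it is erased through one of its edges.
This is not an interior edge of~$D_v$, as the second triangle of~$D_v$
on such an edge is still present. So it is a boundary edge $e_i(v)$. For
each $u \in B_i(v)$ the two triangles of~$D_u$ at the slit $(v,i)$ were
erased before~$\tau$, whence $B_i(v) \subseteq U$. For $i = 3$ this says
that $v \in U$, and for $i \in \{1,2\}$ it implies $v \in U$ because $U$
is closed. This contradiction shows that $S$ is a key, of size at most
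$\card{\K}$. Part~(1) follows.

\subsection{Homotopy Types and Embeddings}

Let $G^+$ be the union of $G$ and all ports. By~\eqref{eq:cell}, the
space $\Sigma$ arises from~$G^+$ by attaching one $2$-cell for each
node~$u$. Since $R_u^+$ is a cycle with trees attached, the attaching
map of this cell is homotopic in~$G^+$ to the cycle $u^0u^1u^2$.
Changing attaching maps by homotopies preserves the homotopy type. So,
up to homotopy equivalence, we may replace the cell by the triangle
$u^0u^1u^2$, both in~$\Sigma$ and in~$\Delta$. These triangles collapse
onto their edges $e_3(u)$, which lie in~$G$. Therefore $\Sigma$ is
homotopy equivalent to~$G$, and $\Delta$ to the cone over~$G$. This
proves~(2).

To embed $\Sigma$, place pairwise disjoint flat triangles $T_v$ with
vertices $v^0,v^1,v^2$ in~$\R^3$. For each port $e_i(v)$ and each
$u \in B_i(v)$ add a solid tetrahedron $P(u,v,i)$ having $e_i(v)$ as an
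edge. Its other two vertices are chosen close to the midpoint
of~$e_i(v)$ and strictly on one side of the plane of~$T_v$. If $B_i(v)$
has two elements, use the two different sides. When the tetrahedra are
thin enough, each meets the triangles exactly in its port, and any two
of them meet exactly in the intersection of their ports.

The union of the triangles and tetrahedra has contractible components,
so its complement is connected. By general position there are pairwise
disjoint polygonal arcs through this complement, one for each
$P(u,v,i)$, joining an interior point of a face of $P(u,v,i)$ to an
interior point of~$T_u$. Delete the interiors of the tetrahedra. Along
each arc insert a thin tube, removing a small open disk from the
surfaces at its two ends.

For fixed~$u$, the triangle~$T_u$ has now been replaced by its connected
sum with the spheres $\partial P(u,v,i)$. This is the image of a disk
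whose boundary is mapped to the cycle $u^0u^1u^2$ and in which disjoint
interior arcs are mapped to the ports $e_i(v)$ with $(v,i) \in I(u)$.
There are no other identifications within or between these disks. Any
two systems of equally many disjoint polygonal arcs in the interior of a
disk are related by a piecewise linear homeomorphism of the disk, which
can be prescribed on the boundary and on each arc. Hence our polyhedron
is piecewise linearly homeomorphic to~$\Sigma$.

Finally, regard $\R^3$ as a hyperplane in~$\R^4$ and put the apex of the
cone outside of it. This embeds~$\Delta$ and completes the proof of
Proposition~\ref{prop:complex}. \qed

\section{Hardness of Approximating Optimal Morse Matchings}
\label{sec:hardness}

It remains to choose the parameters.

\begin{lemma}\label{lem:reduction}
  There is an absolute constant~$A$ with the following property. Given
  $\varphi$ and an integer $t \geq 2$ with
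  $2t \lceil \log m \rceil \leq m$, one can construct in time
  $2^{\order{t^2 \log m}}$ complexes $\Sigma$ and $\Delta$ as in
  Proposition~\ref{prop:complex}. Let $k = \er(\Sigma) = \er(\Delta)$,
  and let $n$ be the number of faces of either complex. Then
  $\log n = \Theta(t^2 \log m)$, and
  \begin{enumerate}
  \item if $\varphi$ is satisfiable, then $2k+1 \leq n^{A/t}$;
  \item if $\varphi$ is unsatisfiable, then $k \geq n^{1-A/t}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\mu = t \lceil \log m \rceil$, so that $q \geq m^t \geq 2^t$.
  Apply Propositions~\ref{prop:circuit}, \ref{prop:network},
  and~\ref{prop:complex} in turn. Then $k = w(C)^t$. Since
  $\card{C} \leq q^{2a}$ and $t \leq q$, there is an absolute
  constant~$a'$ with
  \[
  q^t \leq n \leq q^{t+a'}.
  \]
  This gives the bounds on $\log n$ and on the running time, and also
  $q \leq n^{1/t}$. If $\varphi$ is satisfiable, then
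  $k \leq m^{at} \leq q^a$, and so
  $2k+1 \leq q^{a+1} \leq n^{(a+1)/t}$. Otherwise
  \[
  k > (q/2)^t \geq q^{t-1} \geq n / q^{a'+1} \geq n^{1-(a'+1)/t}.
  \]
  Take $A = \max\{a,a'\} + 1$.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $0 < \eps < 1/2$. Given a simplicial complex~$\Delta$ with $n$
  faces, it is \NP-hard to distinguish between
  \[
  c(\Delta) \leq n^{\eps}
  \qquad \text{and} \qquad
  c(\Delta) \geq n^{1-\eps},
  \]
  even if $\Delta$ is pure, $2$-dimensional, contractible, and
  embeddable in~$\R^4$. In particular, unless $\PP = \NP$, there is no
  $\eps > 0$ for which the minimum number of critical faces of such
  complexes can be approximated within $n^{1-\eps}$ in polynomial time.
\end{theorem}

\begin{proof}
  Fix an integer $t \geq A/\eps$. After adding unused variables
  to~$\varphi$, Lemma~\ref{lem:reduction} applies and runs in polynomial
  time. As $\chi(\Delta) = 1$, Proposition~\ref{prop:erase} gives
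  $c(\Delta) = 2k+1$. This proves the first statement. The second
  follows from the first with $\eps/3$ in place of~$\eps$.
\end{proof}

Leaving all faces critical is an approximation within~$n$, so the
exponent cannot be improved. Neither can the dimension, since for graphs
a spanning forest yields an optimal Morse matching. Letting $t$ grow
narrows the remaining gap to the $\order{n/\log n}$ algorithm
of~\cite{BauR21}.

\begin{corollary}\label{cor:fine}
  Consider polynomial-time approximations of $c(\Delta)$ for the
  complexes of Theorem~\ref{thm:main}.
  \begin{enumerate}
  \item For no $\delta > 0$ can the factor $n/2^{(\log n)^{1/2+\delta}}$
    be achieved, unless all problems in~\NP{} can be solved in
    quasi-polynomial time.
  \item There is a constant $\gamma$ such that the factor
    $n/2^{\gamma \sqrt{\log n \log\log n}}$ cannot be achieved, unless
    the Exponential Time Hypothesis fails.
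  \end{enumerate}
\end{corollary}

\begin{proof}
  The two cases of Lemma~\ref{lem:reduction} differ by a factor of at
  least $n/2^{2A(\log n)/t}$. For~(1) take
  $t = \lceil (\log m)^j \rceil$, where the integer~$j$ satisfies
  $(j+1)/(2j+1) < 1/2 + \delta$. The reduction is quasi-polynomial, and
  $(\log n)/t = \order{(\log n)^{(j+1)/(2j+1)}}$. For~(2) take
  $t = \lceil m^{1/3} \rceil$. Then $\log n = \Theta(m^{2/3} \log m)$
  and $(\log n)/t = \order{\sqrt{\log n \log\log n}}$. An approximation
  as stated would decide $\varphi$ in time $2^{o(m)}$. By the
  sparsification lemma of Impagliazzo, Paturi, and Zane~\cite{ImpPZ01}
  this contradicts the hypothesis.
\end{proof}

We turn to complexes in~$\R^3$. The next result strengthens the
\NP-hardness theorem of Joswig and Pfetsch for their own class of
complexes. It also shows that the collapsibility problem of
E\u{g}ecio\u{g}lu and Gonzalez cannot be approximated
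within~$n^{1-\eps}$.

\begin{theorem}\label{thm:three}
  Let $0 < \eps < 1/2$. Given a connected pure $2$-complex~$\Sigma$ with
  $n$ faces which is embeddable in~$\R^3$, it is \NP-hard to distinguish
  between the following cases.
  \begin{enumerate}
  \item Some Morse matching~$M$ has $c_2(M) \leq n^\eps$ and
    $c(M) \leq \beta(\Sigma) + n^\eps$.
  \item Every Morse matching~$M$ has $c_2(M) \geq n^{1-\eps}$ and
    $c(M) \geq \beta(\Sigma) + n^{1-\eps}$.
  \end{enumerate}
  Moreover, unless $\PP = \NP$, minimizing $c(M)$ for such complexes
  admits no polynomial-time approximation scheme.
\end{theorem}

\begin{proof}
  A complex $\Sigma$ from Proposition~\ref{prop:complex} has
  $\beta_0 = 1$ and $\beta_2 = 0$, so that
  $2 - \chi(\Sigma) = \beta(\Sigma)$. Hence every Morse matching
  satisfies
  \begin{equation}\label{eq:excess}
    c(M) \geq \beta(\Sigma) + 2c_2(M) \geq \beta(\Sigma) + 2\er(\Sigma),
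  \end{equation}
  and the matching of Proposition~\ref{prop:erase} attains equality
  throughout. Lemma~\ref{lem:reduction} with a fixed $t \geq A/\eps$
  proves the first statement.

  For the second we use that minimum vertex cover in cubic graphs has no
  approximation scheme unless $\PP = \NP$; see Alimonti and
  Kann~\cite{AliK00}. Let $H$ be a cubic graph, which we may assume to
  be connected, and let $\nu$ be its vertex cover number. For each
  vertex~$v$ with neighbors $u_1,u_2,u_3$ introduce the two nodes
  $v' = u_1 \wedge u_2$ and $v = v' \wedge u_3$. Every vertex cover is a
  key of this network. Conversely, for an edge $uv$ of~$H$ delete the
  nodes $u$ and~$v$, and also those of $u'$ and~$v'$ that read $u$
  or~$v$. The remaining set is closed, so every key meets
  $\{u,u',v,v'\}$. Dropping primes therefore turns a key into a vertex
  cover, and the associated complex has $\er(\Sigma) = \nu$.

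  Since $H$ has at most $2\nu$ vertices, $c(\Sigma) = \order{\nu}$. A
  Morse matching with $c(M) \leq (1+\delta)\, c(\Sigma)$ has
  $c_2(M) \leq (1 + \order{\delta})\, \nu$ by~\eqref{eq:excess}. Its
  critical triangles erase~$\Sigma$. As in Section~\ref{sec:complexes}
  they yield a key, and thus a vertex cover, of at most this size.
\end{proof}

Our construction also settles the exponent for the circuit problem from
which the earlier lower bound was derived.

\begin{corollary}
  For every $\eps > 0$ it is \NP-hard to approximate $w(C)$ within
  $\card{C}^{1-\eps}$ for monotone circuits~$C$.
\end{corollary}

\begin{proof}
  Take $C$, $q$, and a fixed large~$t$ as in Lemma~\ref{lem:reduction}.
  Form a complete $q$-ary tree of depth~$t$, with distinct inputs at the
  leaves and a copy of~$C$ at each inner vertex. The resulting circuit
  has size between $q^t$ and $2q^t\card{C}$. By induction on the depth,
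  its smallest accepted set has $w(C)^t$ elements. The estimates in the
  proof of Lemma~\ref{lem:reduction} now apply to it.
\end{proof}

Two questions remain. First, we do not know whether
Theorem~\ref{thm:main} holds with $\R^3$ in place of~$\R^4$. The gap in
Theorem~\ref{thm:three} is additive with respect to the total number of
critical faces, because we have no better bound on $\beta_1(\Sigma)$
than $\order{n}$. The cone which removes this homology uses the fourth
dimension. Second, Corollary~\ref{cor:fine} leaves the range between
$n/2^{\gamma\sqrt{\log n \log\log n}}$ and $n/\log n$ undecided.

\end{document}
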